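\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Vr}{\mathcal V}
\newcommand{\kh}{\kappa_\Ho}
\newcommand{\tv}{\tau_\Vr}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\G}{\mathcal G}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{inthm}{Theorem}
\renewcommand{\theinthm}{\Alph{inthm}}
\numberwithin{equation}{section}

\title{The second heat invariant of an H-type sub-Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the second heat invariant of the intrinsic sub-Laplacian, with explicit constants, on every sub-Riemannian manifold whose tangent groups are of H-type. No foliation and no torsion condition is assumed. For H-type foliations this determines the constants in a theorem of Bauer, Markina, Laaroussi and Vega-Molino, and shows that their formula holds exactly when the torsion is horizontally parallel. We also answer the open questions in their paper.
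\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An equiregular sub-Riemannian manifold carries an intrinsic sub-Laplacian $\Delta_{\rm sub}$, defined by the Popp measure. Its heat kernel has an expansion \cite{BA,CHT}
\[
K_{\rm sub}(t;q,q)=t^{-Q/2}\big[c_0(q)+c_1(q)t+O(t^2)\big],\qquad t\downarrow0,
\]
where $Q$ is the Hausdorff dimension. The tangent group determines $c_0$, and curvature first appears in the \emph{second heat invariant} $c_1$.

This invariant has been identified on CR manifolds \cite{BGS}, on three-dimensional contact manifolds \cite{Ba} and on quaternionic contact manifolds \cite{L}. Nagase \cite{N} treats the heat coefficients of the Kohn--Rossi Laplacian on contact Riemannian manifolds, and some Hopf fibrations have explicit kernels \cite{BW}. The closest earlier work is that of Bauer, Markina, Laaroussi and Vega-Molino \cite{BMLV}. On an H-type foliation with horizontally parallel torsion they prove that $c_1=C_1\kh+C_2\tv$, where $\kh$ is the horizontal scalar curvature and $\tv$ is a trace of the vertical derivative of the torsion. Their argument uses invariant theory and leaves $C_1,C_2$ undetermined.

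We remove both the torsion hypothesis and the foliation, and we compute the constants. Let $\Ho$ have rank $n$ and corank $m$, so that $Q=n+2m$. Put
\[
w(r)=\Big(\frac r{\sinh r}\Big)^{n/2},\qquad
\psi(r)=1-\frac32\Big(\frac{\coth r}{r}-\frac1{\sinh^2r}\Big),
\]
\[
\chi=\chi_{n,m}=\frac{\int_0^\infty\psi(r)w(r)r^{m-1}dr}{\int_0^\infty w(r)r^{m-1}dr}\in(0,1).
\]
An H-type manifold has a canonical complement $\Vr$ of $\Ho$. We write $B$ for its second fundamental form, $\nabla$ for its Hladky connection, and $J$ for the Clifford action of $\Vr$ on $\Ho$; see Section \ref{s:setting}.

\begin{inthm}\label{A}
On every H-type manifold with its canonical complement,
\[
c_1=c_0\Big[\frac{1-\chi}6\,\kh-\frac{\chi}{4m}\,\tv-\frac{\chi}{24m}\,\|\nabla_\Ho J\|^2+C_{n,m}\|B\|^2\Big],
\]
where
\begin{align*}
C_{n,m}&=\frac{2m(n-4)+\chi\big((3n-16)m-4n+8\big)}{24m(m+2)},\\
c_0&=\frac{n^{m/2}\,|\mathbb S^{m-1}|}{(2\pi)^m(4\pi)^{n/2}}\int_0^\infty w(r)r^{m-1}dr.
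\end{align*}
\end{inthm}

Theorem \ref{main} gives the formula for an arbitrary complement. Besides all H-type foliations, it covers for instance the seven-dimensional quaternionic contact manifolds that violate Duchemin's condition \cite{D}, which are excluded in \cite{L}. We claim novelty only for $m\ge2$.

\begin{inthm}\label{B}
On an H-type foliation with Bott torsion $T$,
\[
c_1\le C_1\kh+C_2\tv,\qquad C_1=\frac{1-\chi}6\,c_0>0,\quad C_2=-\frac{\chi}{4m}\,c_0<0.
\]
Equality holds at $q$ if and only if $\nabla_\Ho T=0$ at $q$. Strict inequality occurs for every $m\ge1$.
\end{inthm}

Under the hypothesis of \cite{BMLV} more can be said. That paper introduces the operators $M(Z,W)=J_WJ_Z(\nabla_ZJ)_W$. In its Section 6 it asks whether their signature, and the sectional curvature of the leaves, are independent of the vertical plane. Both answers are yes.

\begin{inthm}\label{C}
Consider an H-type foliation with horizontally parallel torsion and $m\ge2$. The operator $M(Z,W)$ is the same for all orthonormal vertical pairs at a point. Its signature and the sectional curvature of the leaves are constant on $\M$. If $m\ne3$, the foliation has a parallel horizontal Clifford structure in the sense of \cite{BGRV}, and
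\[
c_1=c_0\Big[\frac{1-\chi}6+\frac{(m-1)\chi}{n+8(m-1)}\Big]\kh .
\]
\end{inthm}

Like \cite{Ba,L,BMLV}, we start from Duhamel's formula. We show that the dependence of $\Delta_{\rm sub}$ on the vertical variables does not affect $c_1$. A Fourier transform then gives a family of magnetic Laplacians. After a conformal change adapted to each frequency direction, the first perturbation annihilates radial functions, and the remaining integrals are elementary. Related magnetic expansions appear in \cite{AF} for parallel fields and in \cite{MM} for the lowest Landau level.

Section \ref{s:setting} defines the invariants and Section \ref{s:coord} constructs the coordinates. Section \ref{s:mag} contains the reduction to magnetic Laplacians. Theorems \ref{A} and \ref{B} are proved in Section \ref{s:heat}, and Theorem \ref{C} in Section \ref{s:par}. Three calculations are postponed to the appendix.

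\section{Sub-Riemannian geometry and H-type manifolds}\label{s:setting}

\subsection{H-type manifolds}
Let $(\M,\Ho,g_\Ho)$ be a connected, complete sub-Riemannian manifold. Given an inner product on $T\M/\Ho$, define $J_Z\in\operatorname{End}\Ho$ by
\[
\langle J_ZX,Y\rangle=-\langle Z,[X,Y]\bmod\Ho\rangle .
\]

\begin{defn}[cf.\ \cite{BGRV2}]
$\M$ is an \emph{H-type manifold} if the inner product can be chosen so that $J_Z^2=-|Z|^2\,\mathrm{Id}$ for all $Z$.
\end{defn}

This inner product is unique, and $n=2k$ is even. Any complement $\Vr\cong T\M/\Ho$, not necessarily integrable, gives a Riemannian metric $g$ with $\Ho\perp\Vr$. By the formula of \cite{BR} the Popp measure is $n^{-m/2}\mathrm{vol}_g$; see \cite[Section 4]{BMLV}.

\subsection{Curvature and frames}
We use orthonormal frames $X_\alpha$ of $\Ho$ and $Z_i$ of $\Vr$, and write $J_i=J_{Z_i}$. Greek indices are horizontal, $i,j,l$ are vertical, and repeated indices are summed. A two-form $F$ is identified with the endomorphism given by $F(X,Y)=\langle FX,Y\rangle$. Endomorphisms carry the Hilbert--Schmidt inner product.

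For horizontal $X,Y$ and vertical $Z,W$, define symmetric endomorphisms by
\[
\langle B_XZ,W\rangle=\tfrac12(\mathcal L_Xg)(Z,W),\qquad
\langle G_ZX,Y\rangle=\tfrac12(\mathcal L_Zg)(X,Y).
\]
With $\nabla^g$ the Levi-Civita connection, the \emph{Hladky connection} \cite{H1} is the metric connection
\begin{align*}
\nabla_XY&=(\nabla^g_XY)_\Ho,&\nabla_XZ&=[X,Z]_\Vr+B_XZ,\\
\nabla_ZW&=(\nabla^g_ZW)_\Vr,&\nabla_ZX&=[Z,X]_\Ho+G_ZX.
\end{align*}
Its torsion satisfies $T(X,Y)=-[X,Y]_\Vr$, and we denote its curvature by $R$. An \emph{H-type foliation} is the case where $\Vr$ is integrable and $B=G=0$. Then $\nabla$ is the Bott connection.

Write $B_\alpha=B_{X_\alpha}$ and $\xi(X)=\tr B_X$, and set
\begin{align*}
\kh&=\langle R(X_\alpha,X_\beta)X_\beta,X_\alpha\rangle,&
\tv&=\tr\big(J_iJ_j(\nabla_{Z_j}J)_{Z_i}\big),\\
\|\nabla_\Ho J\|^2&=\sum_{\alpha,i}|(\nabla_{X_\alpha}J)_{Z_i}|^2,&
\|B\|^2&=\sum_\alpha|B_\alpha|^2,\qquad
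\dv\xi=(\nabla_{X_\alpha}\xi)(X_\alpha).
\end{align*}
On H-type foliations, $\kh$ and $\tv$ are the invariants of \cite{BMLV}.

\subsection{The canonical complement}
The following normalization is in the spirit of Hladky's intrinsic complements \cite{H2}.

\begin{lem}\label{canon}
Exactly one complement minimizes $\|B\|$ at every point. It is smooth and satisfies $\xi=0$.
\end{lem}

\begin{proof}
Define $B_{ij}\in\Ho$ by $\langle B_{ij},X\rangle=\langle B_XZ_i,Z_j\rangle$. Every other complement has a frame $Z_i+\phi_i$ with $\phi_i$ horizontal, and this replaces $B_{ij}$ by $B_{ij}-\frac12(J_i\phi_j+J_j\phi_i)$. The linear map $\phi\mapsto(J_i\phi_j+J_j\phi_i)_{ij}$ is injective, as its diagonal entries show. Hence the minimizer is unique and smooth, and it is characterized by $J_iB_{ij}=0$ for all $j$. Applying $J_j$ and summing gives $B_{ii}=0$.
\end{proof}

We call this complement \emph{canonical}. Any complement with $B=0$ is canonical. Examples are the Reeb line, Biquard's complement, and the vertical bundle of an H-type foliation.

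\section{Construction of privileged coordinates}\label{s:coord}

Fix $q\in\M$ and any complement $\Vr$.

\begin{lem}
Near $q$ there is an integrable complement with the same values of $\kh$, $\tv$, $\nabla_\Ho J$, $B$ and $\dv\xi$ at $q$.
\end{lem}

\begin{proof}
Take coordinates $(x,y)$ centred at $q$ whose differentials at $q$ are dual to $X_\alpha,Z_i$. By adding multiples of $x^\beta y^i$ to $x^\alpha$, we arrange that $X_\beta Z_ix^\alpha(q)=0$. Then $\ker dx$ has a frame $Z_i+\phi_i$, where the horizontal fields $\phi_i$ vanish at $q$ together with their first horizontal derivatives.

Compare the structure functions of the two orthonormal frames. Those of type $[\Ho,\Ho]_\Vr$ agree. Those of types $[\Ho,\Ho]_\Ho$, $[\Ho,\Vr]_\Vr$ and $[\Vr,\Vr]_\Vr$ differ by multiples of $\phi$. Those of type $[\Ho,\Vr]_\Ho$ differ by multiples of $\phi$ and $X_\alpha\phi$. The listed invariants involve only the values of these functions at $q$, first derivatives of $[\Ho,\Ho]_\Vr$, and first horizontal derivatives of $[\Ho,\Ho]_\Ho$ and $[\Ho,\Vr]_\Vr$. All of these agree at $q$.
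\end{proof}

Since $c_1$ does not depend on the complement, we may assume $\Vr=\ker dx$. Let $D_\alpha$ be the horizontal fields with $D_\alpha x^\beta=\delta_\alpha^\beta$, and put $g_{\alpha\beta}=\langle D_\alpha,D_\beta\rangle$. As in Riemannian geometry, a quadratic substitution among the $x^\alpha$ gives $D_\gamma g_{\alpha\beta}(q)=0$.

Take normal coordinates $z^i$ at $q$ on the leaf $x=0$. Extend them to be constant along the horizontal lifts of the rays $s\mapsto sx$. Writing $\partial_i=\partial/\partial z^i$, we then have
\[
D_\alpha=\partial_\alpha-A^i_\alpha\partial_i,\qquad x^\alpha A^i_\alpha=0,\qquad
T(D_\alpha,D_\beta)=F^i_{\alpha\beta}\partial_i,
\]
where $F^i_{\alpha\beta}=D_\alpha A^i_\beta-D_\beta A^i_\alpha$. The middle identity implies
\begin{equation}\label{radial}
A^i_\beta=\tfrac12F^i_{\alpha\beta}(0,z)x^\alpha+O(|x|^2).
\end{equation}
So $(x,z)$ are privileged coordinates, with dilations $\delta_\ve(x,z)=(\ve x,\ve^2z)$.

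A bar denotes restriction to $z=0$, and $\Delta_0=\partial_\alpha\partial_\alpha$. We put
\[
h_{ij}=\langle\partial_i,\partial_j\rangle,\quad f=\tfrac12\log\det\bar h,\quad
S^i_j=\partial_jF^i(0),\quad G_j=\tfrac12\partial_j(g_{\alpha\beta})(0).
\]

\begin{prop}\label{dict}
At $q$ the following hold.
\begin{enumerate}
\item $\kh$ is the scalar curvature of $\bar g=\bar g_{\alpha\beta}dx^\alpha dx^\beta$.
\item $B_\alpha=\frac12\partial_\alpha h$, $\xi=df$ and $\dv\xi=\Delta_0f$.
\item $\partial_\alpha F^i=(\nabla_{X_\alpha}J)_{Z_i}-J_{B_\alpha Z_i}$.
\item $\tv=\tr(J_iJ_jS^i_j)$.
\end{enumerate}
\end{prop}

\begin{proof}
The brackets $[D_\alpha,D_\beta]$ and $[D_\alpha,\partial_i]=(\partial_iA^j_\alpha)\partial_j$ are vertical. So $\nabla_{D_\alpha}D_\beta$ is given by Christoffel's formula with $D$ in place of $\partial$. At $q$,
\[
\nabla_{D_\alpha}D_\beta=0,\quad \nabla_{\partial_j}D_\alpha=G_jD_\alpha,\quad
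\nabla_{D_\alpha}\partial_i=B_\alpha\partial_i,\quad\nabla_{\partial_j}\partial_i=0 .
\]

(1) The term $\nabla_{[D_\alpha,D_\beta]}$ contributes a multiple of $\tr(J_jG_j)=0$. What remains is $D_\alpha D_\beta g_{\alpha\beta}-D_\alpha D_\alpha g_{\beta\beta}$. By \eqref{radial}, $D_\alpha D_\beta+D_\beta D_\alpha=2\partial_\alpha\partial_\beta$ at the origin, which gives the claim.

(2) We have $2\langle B_{D_\alpha}\partial_i,\partial_j\rangle=D_\alpha h_{ij}-h_{lj}\partial_iA^l_\alpha-h_{il}\partial_jA^l_\alpha$. Hence $\xi(D_\alpha)=\frac12D_\alpha\log\det h-\partial_iA^i_\alpha$, and $\partial_\alpha\partial_iA^i_\alpha(0)=0$ by \eqref{radial}.

(3), (4) Differentiating $T(D_\beta,D_\gamma)=F^i_{\beta\gamma}\partial_i$ gives (3), as well as
\[
(\nabla_{Z_j}J)_{Z_i}=S^i_j-G_jJ_i-J_iG_j.
\]
The last two terms do not contribute to $\tv$, because $G_j$ is symmetric while $J_j$ and $J_iJ_jJ_i$ are skew.
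\end{proof}

\section{Reduction to magnetic Laplacians}\label{s:mag}

Expand $\ve^2\delta_\ve^*\Delta_{\rm sub}=L_0+\ve L_1+\ve^2L_2+\cdots$. Here $L_0=-\hat D_\alpha\hat D_\alpha$, with $\hat D_\alpha=\partial_\alpha-\frac12(J_ix)_\alpha\partial_i$, is the sub-Laplacian of the tangent group. Put
\[
p_t=e^{-tL_0}\delta_0,\qquad(\G\varphi)_t=\int_0^te^{-(t-s)L_0}\varphi_s\,ds .
\]
We use the Duhamel formula from the proof of \cite[Theorem A]{CHT}, as recorded in \cite[Section 5]{BMLV}:
\begin{equation}\label{duh}
c_0=n^{m/2}p_1(0),\qquad c_1=n^{m/2}\big(\G L_1\G L_1p-\G L_2p\big)_1(0).
\end{equation}
The kernel $p_t$ is a Schwartz function of $(x,z)$ depending only on $|x|$ and $|z|$. Its Fourier transform in $z$, at a frequency of length $r$, is Mehler's kernel
\[
p^r_t(x)=\Big(\frac r{4\pi\sinh rt}\Big)^{k}\exp\Big(-\frac r4\coth(rt)|x|^2\Big).
\]

Let $\mu=\sqrt{\det(g_{\alpha\beta})\det h}$. Let $\bar\Delta$ be the operator obtained from $\Delta_{\rm sub}$ by replacing $A$, $g_{\alpha\beta}$ and $\mu$ with their restrictions to $z=0$.

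\begin{lem}
Formula \eqref{duh} takes the same value for $\Delta_{\rm sub}$ and for $\bar\Delta$.
\end{lem}

\begin{proof}
For test functions $\varphi,\varphi'$ we have
\[
\int\varphi'\Delta_{\rm sub}\varphi\,dx\,dz=\int g^{\alpha\beta}D_\alpha\varphi\,(D_\beta\varphi'-\varphi'D_\beta\log\mu)\,dx\,dz .
\]
By \eqref{radial} the two operators have the same $L_0$ and $L_1$. With $\mu_j=\partial_j\mu(0)$, the integral $\int\varphi'(L_2-\bar L_2)\varphi$ has the integrand
\[
-2z^j\langle G_j\hat D\varphi,\hat D\varphi'\rangle
-\tfrac12z^j\big\langle S^i_jx,\,\partial_i\varphi\,\hat D\varphi'+\partial_i\varphi'\,\hat D\varphi\big\rangle
+\tfrac12\mu_j\varphi'\langle J_jx,\hat D\varphi\rangle .
\]
Take $\varphi=p_s$ and $\varphi'=p_{1-s}$. Then $\hat D\varphi$ is the sum of a multiple of $x$, which is even in $z$, and of $-\frac12\partial_l\varphi\,J_lx$, which is odd in $z$. Since $S^i_j$ and $J_j$ are skew, the second and third terms are odd in $z$. The even part of the first term is a combination of the functions $\langle G_jx,J_lx\rangle$, with coefficients radial in $x$. These functions have mean zero on spheres because $\tr(G_jJ_l)=0$. Thus $(\G(L_2-\bar L_2)p)_1(0)=0$.
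\end{proof}

The operator $\bar\Delta$ commutes with translations in $z$. At the frequency $r\nu$, where $|\nu|=1$, it becomes
\[
H_{r\nu}=-\bar\mu^{-1}\Pi_\alpha\,\bar\mu\,\bar g^{\alpha\beta}\,\Pi_\beta,\qquad
\Pi_\alpha=\partial_\alpha-\ii rA^\nu_\alpha,\quad A^\nu=\nu_i\bar A^i .
\]
For an operator $H$ of this kind, substitute $x\to\ve x$ and $r\to\ve^{-2}r$, and multiply by $\ve^2$. This gives $H_\ve=H_0+\ve H_1+\ve^2H_2+\cdots$. Since $e^{-tH_0}$ is a continuous semigroup on tempered distributions, the problem
\[
(\partial_t+H_\ve)K=0,\qquad K_0=\delta_0,
\]
has a unique solution modulo $\ve^3$. It is given by Duhamel's formula, and for $t>0$ it is a polynomial times $p^r_t$. Let $a_t(H)$ be the coefficient of $\ve^2$ in $K_t(0)$.

By uniqueness, $a_t(H)$ is unchanged by coordinate changes tangent to the identity, by conjugation with functions equal to $1$ at $0$, and by gauge changes $A\to A+d\varphi$ with $\varphi=O(|x|^3)$.

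In each integrand of \eqref{duh} one of the time intervals has length at least $1/3$, and the corresponding kernel is Schwartz. We may therefore Fourier transform under the integrals. This gives the stated value of $c_0$, and it shows that
\begin{equation}\label{mean}
\frac{c_1}{c_0}\ \text{ is the mean over }\nu\in\mathbb S^{m-1}\text{ of }\quad
\mathcal C(\nu)=\frac{\int_0^\infty a_1(H_{r\nu})\,r^{m-1}dr}{\int_0^\infty p^r_1(0)\,r^{m-1}dr}.
\end{equation}

\section{Heat invariants}\label{s:heat}

In the next two lemmas $p_t=p^r_t$, and $\G$ is formed with $H_0$. The function $p_{t-s}p_s/p_t(0)$ is a centred Gaussian probability density with covariance $v_t(s)\,\mathrm{Id}$, where
\[
v_t(s)=\frac{2\sinh rs\,\sinh r(t-s)}{r\sinh rt}=\frac{\cosh rt-\cosh r(2s-t)}{r\sinh rt}.
\]
With $\Upsilon(r)=\coth r-1/r$, direct integration gives
\begin{equation}\label{moments}
\int_0^tv_t(s)\,ds=t^2\,\frac{\Upsilon(rt)}{rt},\qquad r^2\int_0^1v_1(s)^2ds=\psi(r).
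\end{equation}
In particular $\psi>0$. Also $\psi<1$, since $\sinh r\cosh r>r$. Hence $0<\chi<1$.

\begin{lem}\label{AH}
Let $(g,J)$ be an almost Hermitian structure near $0\in\R^n$, with fundamental form $\omega$, Levi-Civita connection $\nabla$ and scalar curvature $\kappa$. Suppose that $dA=\omega+E$ with $E=O(|x|^2)$. Let $H=(d-\ii rA)^*(d-\ii rA)$, written in normal coordinates and radial gauge, and conjugated by $(\det g)^{1/4}$. Then $H_1$ is symmetric and annihilates radial functions, and
\[
a_1(H)=p_1(0)\Big[\frac\kappa6-\psi(r)\Big(\frac\kappa6+\frac{|\nabla J|^2}{24}+\frac{\mathcal E}2\Big)\Big].
\]
Here $\mathcal E=\omega_{\beta\gamma}\partial_\alpha\partial_\beta E_{\alpha\gamma}$, and all tensors are evaluated at $0$.
\end{lem}

\begin{proof}
We have $H=-\Pi_\alpha g^{\alpha\beta}\Pi_\beta+U$ with $U(0)=-\kappa/6$. Since $g^{\alpha\beta}x^\beta=x^\alpha$ and $x^\alpha A_\alpha=0$, on radial functions
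\begin{equation}\label{onrad}
H=-\Delta_0+r^2|A|_g^2+\ii r\,\partial_\alpha(g^{\alpha\beta}A_\beta)+U .
\end{equation}
Put $R_xv=R(v,x)x$, so that $g^{-1}=1+\frac13R_x+O(|x|^3)$. In a parallel frame, the coordinate vector $v$ at the point $sx$ is $v-\frac{s^2}6R_xv$ up to higher order. The formula $A_x(v)=\int_0^1(dA)_{sx}(x,sv)\,ds$ therefore gives
\[
A=\tfrac12Jx+\tfrac13(\nabla_xJ)x+\tfrac18(\nabla^2_{x,x}J)x+\tfrac14Ex-\tfrac1{24}R_xJx+O(|x|^4).
\]
Differentiating the orthogonality of $J$ yields $\langle Jx,(\nabla_xJ)x\rangle=0$ and $\langle Jx,(\nabla^2_{x,x}J)x\rangle=-|(\nabla_xJ)x|^2$. Hence $|A|_g^2=\frac14|x|^2+\Phi+O(|x|^5)$, where
\begin{equation}\label{Phi}
\Phi=-\tfrac1{72}|(\nabla_xJ)x|^2+\tfrac1{24}\langle R_xJx,Jx\rangle+\tfrac14E^{(2)}(x,Jx)
\end{equation}
and $E^{(2)}$ is the quadratic part of $E$.

By Lemma \ref{app1}(a), the field $(\nabla_xJ)x$ is divergence free. As $|A|_g^2$ has no cubic term, \eqref{onrad} shows that $H_1$ kills radial functions. It is symmetric because $H$ is. So only $-\G H_2p$ contributes to $a_1$.

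The field $g^{\alpha\beta}A_\beta\partial_\alpha$ is tangent to the spheres about $0$, so its divergence integrates to zero against radial functions. Thus
\[
a_1(H)=p_1(0)\Big[\frac\kappa6-r^2\int_0^1v_1(s)^2ds\cdot\mathbb E\Phi\Big],
\]
where $\mathbb E$ is the standard Gaussian mean. Now apply \eqref{moments} and Lemma \ref{app1}(b).
\end{proof}

\begin{lem}\label{time}
Let $H$ be as in Lemma \ref{AH}, possibly with a smooth potential added. Let $u(0)=0$ and $I(t)=p_t(0)\int_0^tv_t(s)\,ds$. Then, with the derivatives of $u$ taken at $0$,
\[
a_t(e^uH)=a_t(H)+\tfrac12\big(\Delta_0u-|du|^2\big)I'(t)+\tfrac14|du|^2\,(tI)''(t).
\]
\end{lem}

\begin{proof}
Let $K$ and $\tilde K$ be the formal kernels of $e^uH$ and $H$. Let $\tilde\G$ be the Duhamel operator of $H_\ve$, and put $y=e^{-u(\ve x)}-1$. Then $(\partial_t+H_\ve)K=-\partial_t(yK)$ and $y\delta_0=0$. Therefore $K=\tilde K-\partial_t\tilde\G yK$. Iterating,
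\[
K=\tilde K-\partial_t\tilde\G y\tilde K+\partial_t^2\tilde\G y\tilde\G y\tilde K\pmod{\ve^3}.
\]
By Lemma \ref{AH}, $H_1p=0$ and $(\G H_1\varphi)_t(0)=0$ for every $\varphi$. So in the last two terms, evaluated at $0$, we may replace $\tilde K,\tilde\G$ by $p,\G$. The quadratic part of $e^{-u}-1$ has Laplacian $|du|^2-\Delta_0u$. This gives the term containing $I'$.

Let $u_1$ be the linear part of $u$, and put $\zeta_\pm=u_1\pm\ii\,u_1\circ J$. From $H_0=-\Delta_0+\ii r\langle Jx,\partial\rangle+\frac{r^2}4|x|^2$ we get
\[
(\partial_s+H_0)(\zeta_\pm p_s)=r(\coth rs\pm1)\,\zeta_\pm p_s .
\]
Consequently
\[
e^{-(s-\sigma)H_0}(\zeta_\pm p_\sigma)=e^{\mp r(s-\sigma)}\frac{\sinh r\sigma}{\sinh rs}\,\zeta_\pm p_s .
\]
Since $\int_0^s\cosh r(s-\sigma)\sinh r\sigma\,d\sigma=\frac s2\sinh rs$, the function $(\G u_1p)_s$ equals $\frac s2u_1p_s$ plus a multiple of $(u_1\circ J)p_s$. The product $u_1\cdot(u_1\circ J)$ has Gaussian mean zero. Using $v_t(s)=v_t(t-s)$, we obtain
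\[
(\G u_1\G u_1p)_t(0)=|du|^2p_t(0)\int_0^t\tfrac s2\,v_t(s)\,ds=\tfrac t4|du|^2I(t).\qedhere
\]
\end{proof}

\begin{thm}\label{main}
On an H-type manifold with an arbitrary complement $\Vr$,
\begin{align*}
\frac{c_1}{c_0}={}&\frac{1-\chi}6\kh-\frac\chi{24m}\Big(6\tv+\|\nabla_\Ho J\|^2+(n+24)\|B\|^2\Big)-\frac{m-\chi}{2m}\dv\xi\\
&-\frac14|\xi|^2+\frac{m(n-4)+\chi\big(2(n+2)m-n+28\big)}{24m(m+2)}\big(|\xi|^2+2\|B\|^2\big).
\end{align*}
\end{thm}

\begin{proof}
\emph{Step 1: conformal change.} Fix $\nu$ and put
\[
F^\nu=\nu_i\bar F^i,\qquad S^\nu_j=\nu_iS^i_j,\qquad e^{2u}=\bar h^{ij}\nu_i\nu_j .
\]
The H-type condition says that $F^\nu$ is the fundamental form of an almost Hermitian structure with metric $g'=e^u\bar g$. By \eqref{radial} and the definition of $F^i$,
\[
dA^\nu=F^\nu+E,\qquad E=\tfrac14\,J_jx\wedge S^\nu_jx+O(|x|^3).
\]
Here $\partial_\alpha E_{\alpha\gamma}=\frac14([S^\nu_j,J_j]x)_\gamma+O(|x|^2)$. All the matrices involved are skew, so
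\[
\mathcal E=-\tfrac14\tr\big(J_\nu[S^\nu_j,J_j]\big)=\tfrac12\tr(J_\nu J_jS^\nu_j).
\]

We have $H_{r\nu}=e^uH'$, where $H'$ is the magnetic Laplacian of $g'$ for the measure $e^{f'}\mathrm{vol}_{g'}$, and $f'=f-(k-1)u$. Conjugation by $e^{f'/2}$ turns $H'$ into the magnetic Laplacian for $\mathrm{vol}_{g'}$ plus the potential $W=\frac12\Delta'f'+\frac14|df'|^2$. Here $\Delta'=\operatorname{div}_{g'}\operatorname{grad}_{g'}$.

\emph{Step 2: integration over $r$.} Let $\ell$ be the mean of $\Upsilon(r)/r$ for the measure $w(r)r^{m-1}dr$. By \eqref{moments},
\[
\int_0^\infty I(t)\,r^{m-1}dr=\ell\,t^{2-k-m}\int_0^\infty p_1^r(0)\,r^{m-1}dr .
\]
Lemmas \ref{AH} and \ref{time}, applied in normal coordinates for $g'$, give
\begin{align*}
\mathcal C(\nu)={}&\frac{1-\chi}6\kappa'-\frac\chi{24}|\nabla'F^\nu|^2-\frac\chi2\mathcal E-W(0)\\
&+\frac{(k+m-2)\ell}4\big((k+m-1)|du|^2-2\Delta'u\big).
\end{align*}
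Recall that $\partial\bar g(0)=0$. Proposition \ref{dict}(1) and the usual conformal change formulas give, at the origin,
\begin{align*}
\kappa'&=\kh-(2k-1)\Delta_0u-\tfrac12(2k-1)(k-1)|du|^2,\\
\Delta'&=\Delta_0+(k-1)\langle du,d\,\cdot\,\rangle,\\
W&=\tfrac12\Delta_0f+\tfrac14|df|^2-\tfrac12(k-1)\Delta_0u-\tfrac14(k-1)^2|du|^2 .
\end{align*}
Lemmas \ref{app2} and \ref{app3} give
\[
|\nabla'F^\nu|^2=|\partial F^\nu|^2-2(2k-1)|du|^2,\qquad
(k+m-2)\ell=\tfrac13\big(k-2+2(k+1)\chi\big).
\]
Substituting these identities, we find
\begin{align*}
\mathcal C(\nu)={}&\frac{1-\chi}6\kh-\frac\chi{24}|\partial F^\nu|^2-\frac\chi2(\mathcal E+\Delta_0u)-\frac12\Delta_0f-\frac14|df|^2\\
&+\frac{m(k-2)+\chi\big(2(k+1)m-k+2\big)}{12}\,|du|^2 .
\end{align*}

\emph{Step 3: the mean over $\nu$.} Write $\bar h=e^{2Y}$, so that $f=\tr Y$ and $\partial_\alpha Y(0)=B_\alpha$. Then
\[
u=-\langle Y\nu,\nu\rangle+|Y\nu|^2-\langle Y\nu,\nu\rangle^2+O(|x|^3).
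\]
By Proposition \ref{dict}, the means over the sphere are
\begin{align*}
|du|^2&\mapsto\Theta:=\frac{|\xi|^2+2\|B\|^2}{m(m+2)},&
\Delta_0u&\mapsto\frac{2\|B\|^2-\dv\xi}m-2\Theta,\\
|\partial F^\nu|^2&\mapsto\frac{\|\nabla_\Ho J\|^2+n\|B\|^2}m,&
\mathcal E&\mapsto\frac{\tv}{2m}.
\end{align*}
The cross term in $|\partial F^\nu|^2$ has mean zero. Indeed, $\langle(\nabla_XJ)_{Z_i},J_j\rangle$ is skew in $i,j$, while $B_X$ is symmetric. Inserting these means into \eqref{mean} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{canon}, $\xi\equiv0$. Collect the coefficients of $\|B\|^2$ in Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Here $B=0$, and $\nabla_\Ho T$ vanishes exactly where $\nabla_\Ho J$ does. Since $0<\chi<1$, Theorem \ref{A} gives everything except the examples.

Take a Clifford module $J^0$ for $\R^m$, and form the H-type group of $J=J^0\oplus(-J^0)$. The involution $\iota$ that swaps the two summands is symmetric and anticommutes with every $J_Z$. Keep $\Ho$, $\Vr$ and the vertical metric. Replace the horizontal metric by $\langle e^{2\varsigma(x)\iota}\cdot,\cdot\rangle$, where $\varsigma$ is smooth and bounded, $\varsigma(0)=0$, and $\theta=\operatorname{grad}\varsigma(0)\neq0$.

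Since $e^{\varsigma\iota}J_Ze^{\varsigma\iota}=J_Z$, this is again an H-type foliation. At the origin, Christoffel's formula gives $(\nabla_XJ)_Z=[\theta\wedge\iota X,J_Z]$. By \eqref{wedge}, $\|\nabla_\Ho J\|^2=4m(n-2)|\theta|^2$. This is positive because $n\ge4$.
\end{proof}

\begin{rem}
Here are two consistency checks. First, Lemma \ref{app3} gives $\chi_{2,1}=\frac14$. So $c_1=\frac18c_0\kh$ on three-dimensional contact manifolds, in agreement with \cite{Ba}.

Second, on an H-type group replace $Z_1$ by $Z_1+X$, with $X$ a left-invariant horizontal unit field. For this complement,
\begin{gather*}
\kh=-\tfrac{n+2}4,\quad\tv=-2(m-1),\quad\|B\|^2=\tfrac{m+1}2,\quad|\xi|=1,\quad\dv\xi=-1,\\
\|\nabla_\Ho J\|^2=n-2+(m-1)\big(\tfrac52n+6\big).
\end{gather*}
Theorem \ref{main} returns $c_1=0$ for all $n$ and $m$, as it must.
\end{rem}

\section{Horizontally parallel torsion}\label{s:par}

Let $\M$ be an H-type foliation with $\nabla_\Ho T=0$ and $m\ge2$. Put $N_{ij}=(\nabla_{Z_i}J)_{Z_j}$. In this section all sums are written out. We use the following facts from \cite{BGRV}.
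\begin{enumerate}
\item[(F1)] $N_{ij}=-N_{ji}$. For $i\ne j$, the operator $-N_{ij}^2$ is the identity times the sectional curvature of the leaf in the plane of $Z_i,Z_j$.
\item[(F2)] $R(\Ho,\Vr)=0$, and on $\Ho$ the tensor $R$ is the Riemann tensor of the local leaf space.
\item[(F3)] $[R(X,Y),J_j]=\sum_l\big(\langle J_lX,Y\rangle N_{lj}+\langle N_{jl}X,Y\rangle J_l\big)$ for $X,Y\in\Ho$.
\item[(F4)] Suppose that $N_{ij}=-\varkappa J_iJ_j$ for $i\ne j$, with $\varkappa$ constant; this is what a parallel horizontal Clifford structure means. If $m\neq3$, the horizontal Ricci tensor is $\frac\varkappa4(n+8(m-1))g_\Ho$.
\end{enumerate}
Differentiating the Clifford relations gives, with braces for anticommutators,
\begin{equation}\label{anti}
\{N_{ij},J_l\}+\{N_{il},J_j\}=0 .
\end{equation}
So $N_{ij}$ anticommutes with $J_i$ and $J_j$, and $c_{ijl}=\langle N_{jl},J_i\rangle$ is totally skew. For $i\ne j$, the operator $M(Z_i,Z_j)$ is therefore symmetric with square $-N_{ij}^2$, and it depends only on the plane of $Z_i,Z_j$.

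\begin{proof}[Proof of Theorem \ref{C}]
Let $\mathcal R_i=\sum_\alpha R(X_\alpha,J_iX_\alpha)|_\Ho$. By (F3),
\begin{equation}\label{I}
[\mathcal R_i,J_j]=nN_{ij}+\sum_lc_{ijl}J_l .
\end{equation}
For $j\ne i$, pair symmetry gives
\[
\langle\mathcal R_iX,Y\rangle=-\tr\big(J_iR(X,Y)\big)=\tfrac12\tr\big(J_jJ_i[R(X,Y),J_j]\big).
\]
Using (F3) again,
\begin{equation}\label{II}
\mathcal R_i=\tfrac12\sum_l\big(\tr(J_jJ_iN_{lj})\,J_l+\tr(J_jJ_iJ_l)\,N_{jl}\big).
\end{equation}

\emph{The case $m\ne3$.} Every product of three generators is traceless. For three distinct generators, this is because a fourth one anticommutes with the product. So \eqref{II} gives $\mathcal R_i=J_{\rho Z_i}$ for some $\rho\in\operatorname{End}\Vr$.

Pairing \eqref{I} with $J_l$ gives $2nc_{ijl}=0$. Hence $n(\nabla_ZJ)_W=[J_{\rho Z},J_W]$. The left side vanishes for $W=Z$, so every $Z$ is an eigenvector of $\rho$, and $\rho$ is a scalar. Thus $N_{ij}=-\varkappa J_iJ_j$ and $M(Z_i,Z_j)=-\varkappa\,\mathrm{Id}$ for $i\neq j$, with $\varkappa=-2\rho/n$.

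\emph{The case $m=3$.} The involution $\Omega=J_1J_2J_3$ commutes with every $J_l$. Let $N^-_{ij}$ be the part of $N_{ij}$ that anticommutes with $\Omega$. It anticommutes with $J_i$, $J_j$ and $\Omega$, hence with all three generators. By \eqref{I} and \eqref{II},
\[
nN_{12}^-=\tr(J_2J_1J_3)\,N^-_{23}J_2 .
\]
The left side anticommutes with $J_1$ and the right side commutes with it. So $N_{12}^-=0$, and likewise $N^-_{13}=0$.

It follows that $N_{12}$ commutes with $J_3$ and that $N_{13}$ commutes with $J_2$. Now \eqref{anti} gives $J_3N_{12}=-J_2N_{13}$, and therefore
\[
M(Z_1,Z_2)=\Omega J_3N_{12}=-\Omega J_2N_{13}=M(Z_1,Z_3).
\]
This holds in every orthonormal frame. Hence the quadratic map $W\mapsto M(Z_1,W)$ is constant on the unit circle of $Z_1^\perp$. Any two planes in $\R^3$ share a line, so $M(Z,W)$ does not depend on the orthonormal pair.

\emph{Constancy.} Call the common operator $\Sigma$. By (F2) and $T(\Ho,\Vr)=0$, the Ricci identity gives $\nabla^2_{X,Z}J=\nabla^2_{Z,X}J=0$ for horizontal $X$ and vertical $Z$. So $\Sigma$ is parallel along horizontal curves. By Chow's theorem its eigenvalues and their multiplicities are constant. Thus its signature is constant, and by (F1) so is the sectional curvature of the leaves.

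For $m\ne3$, the function $\varkappa$ is therefore constant. We have $\tv=-m(m-1)n\varkappa$, and (F4) gives
\[
\tv=-\frac{4m(m-1)}{n+8(m-1)}\,\kh .
\]
Insert this into Theorem \ref{A}.
\end{proof}

\section{Open problems}

The H-type condition makes the model kernel radial, and the proof uses this throughout. Our results therefore leave two questions open.
\begin{enumerate}
\item[(a)] \emph{Is there a comparably short formula for $c_1$ on every equiregular manifold of step two?} Its coefficients would have to depend on the tangent group.
\item[(b)] \emph{What is $c_2$ on an H-type manifold?}
\end{enumerate}

\section{Appendix}

\begin{lem}\label{app1}
In the setting of Lemma \ref{AH}:
\begin{enumerate}
\item[(a)] $\eta_\gamma:=\nabla_\beta\omega_{\beta\gamma}$ vanishes at $0$;
\item[(b)] the polynomial \eqref{Phi} satisfies $\mathbb E\Phi=\frac16\kappa+\frac1{24}|\nabla J|^2+\frac12\mathcal E$.
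\end{enumerate}
\end{lem}

\begin{proof}
Differentiating $\omega_{\beta\gamma}\omega_{\gamma\alpha}=-\delta_{\alpha\beta}$ gives
\begin{equation}\label{lee}
\omega_{\beta\gamma}(d\omega)_{\alpha\beta\gamma}=2\omega_{\alpha\gamma}\eta_\gamma .
\end{equation}
Since $d\omega=-dE$ vanishes at $0$, (a) follows.

Let $P_{\alpha\beta\gamma}=\nabla_\alpha\omega_{\beta\gamma}(0)$. Its cyclic sum vanishes, so $P_{\alpha\beta\gamma}P_{\beta\alpha\gamma}=\frac12|P|^2$. With orthonormal vectors $e_\alpha$, put
\[
\kappa^*=\langle R(e_\alpha,e_\beta)Je_\beta,Je_\alpha\rangle,\qquad
\mathcal E'=\omega_{\beta\gamma}\Delta_0E_{\beta\gamma}.
\]
Wick's rule and the first Bianchi identity give
\begin{gather*}
\mathbb E|(\nabla_xJ)x|^2=\tfrac32|P|^2,\qquad
\mathbb E\langle R_xJx,Jx\rangle=\kappa+3\kappa^*,\\
\mathbb E\,E^{(2)}(x,Jx)=\mathcal E+\tfrac12\mathcal E' .
\end{gather*}

Let $\Lambda=\omega_{\beta\gamma}\nabla_\alpha(d\omega)_{\alpha\beta\gamma}(0)$, which equals $2\mathcal E-\mathcal E'$. Expanding $d\omega$ and using that $|\omega|$ is constant, we get
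\[
\omega_{\beta\gamma}\nabla_\alpha\nabla_\beta\omega_{\alpha\gamma}=-\tfrac12(|P|^2+\Lambda).
\]
The divergence of \eqref{lee} gives $\omega_{\beta\gamma}\nabla_\beta\nabla_\alpha\omega_{\alpha\gamma}=\frac12\Lambda$. By the Ricci identity, the first of these expressions minus the second is $\kappa-\kappa^*$. Hence
\[
\kappa^*=\kappa+\tfrac12|P|^2+2\mathcal E-\mathcal E'.
\]
Substituting in \eqref{Phi} proves (b).
\end{proof}

\begin{lem}\label{app2}
In the proof of Theorem \ref{main}, $|\partial F^\nu|^2=|\nabla'F^\nu|^2+2(n-1)|du|^2$ at $0$.
\end{lem}

\begin{proof}
Write $J=J_\nu$, $\theta=du(0)$ and $P_\alpha=\nabla'_\alpha F^\nu(0)$. The conformal change of the Levi-Civita connection gives
\[
\partial_\alpha F^\nu=P_\alpha+\theta_\alpha J+\tfrac12[e_\alpha\wedge\theta,J].
\]
The middle term is orthogonal to the other two. Since $P_\alpha$ anticommutes with $J$,
\[
\langle P_\alpha,[e_\alpha\wedge\theta,J]\rangle=4\langle JP_\alpha e_\alpha,\theta\rangle,
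\]
and this sum vanishes by Lemma \ref{app1}(a). Finally $|J|^2=n$, and for every vector $\theta$,
\begin{equation}\label{wedge}
\sum_\alpha|[e_\alpha\wedge\theta,J]|^2=\sum_\alpha|e_\alpha\wedge\theta-Je_\alpha\wedge J\theta|^2=4(n-2)|\theta|^2 .
\end{equation}
Adding the three squared norms proves the lemma.
\end{proof}

\begin{lem}\label{app3}
$3(k+m-2)\ell=k-2+2(k+1)\chi$.
\end{lem}

\begin{proof}
We have $w'=-k\Upsilon w$, $\Upsilon'=1-\Upsilon^2-2\Upsilon/r$ and $\psi=1-\frac32(\Upsilon'+\Upsilon/r)$. Let $\langle\cdot\rangle$ denote the mean for the measure $w(r)r^{m-1}dr$. The identity $\int_0^\infty(r^{m-1}w\Upsilon)'dr=0$ gives
\[
(m-1)\ell-k\langle\Upsilon^2\rangle+\langle\Upsilon'\rangle=0.
\]
Now substitute $\langle\Upsilon^2\rangle=1-\langle\Upsilon'\rangle-2\ell$ and $\langle\Upsilon'\rangle=\frac23(1-\chi)-\ell$.
\end{proof}

\end{document}
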